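\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\vote}{\operatorname{vote}}

\title{Majoritarian Assignment Beyond the Top Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Voting rules based on pairwise majorities can be used to allocate $n$ houses to $n$ agents, but they then have to choose among $n!$ alternatives. The top cycle is known to remain easy to compute in this setting, yet it rarely excludes anything. We show that its best-known refinements are intractable: membership in the uncovered set is coNP-hard under all three standard definitions, and finding a Copeland winner is NP-hard. This answers two questions of Brandt, Chen, Dong, Lederer, and Schlenga. We answer a third by showing that rank-maximal assignments can be covered, even by a margin linear in $n$. On the positive side, we prove that covering between assignments is determined, up to two votes, by a linear condition. Moreover, every assignment in the support of a mixed popular assignment is uncovered up to a single vote. Such an assignment can be found in polynomial time, and the guarantee has no analog in general social choice.
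\end{abstract}

\noindent\textbf{Keywords:} House Allocation; Uncovered Set; Copeland's Rule; Popular Matchings

\section{Introduction}

In house allocation, $n$ agents rank $n$ houses, and each agent is to receive one of them. Two assignments can be compared by letting the agents vote. An assignment that loses no such vote is called \emph{popular} \cite{Gar}. One can be found efficiently whenever it exists \cite{AIKM}, but three agents with identical rankings already rule out existence.

Social choice theory offers many rules for choosing in the presence of majority cycles. Brandt, Chen, Dong, Lederer, and Schlenga \cite{BCDLS} recently began to study them in house allocation. They characterized the top cycle and found that, outside two special cases, it contains all but at most two assignments when $n\ge5$. Any useful majoritarian rule therefore has to be more selective. Their main candidate is the \emph{uncovered set}, which consists, roughly, of the assignments that answer every defeat with a majority path of length two. It contains only Pareto-optimal assignments and was small in their experiments.

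Whether such rules can be computed remained open. Brandt et al.\ asked whether uncovered assignments can be recognized efficiently, whether one can be found efficiently, and whether finding a Copeland winner is hard. They also named two tractable concepts that might always yield uncovered assignments: rank-maximality, for which they verified this when $n\le 5$, and mixed popularity.

\subsection*{Contribution}

We work in the model of Brandt et al., with strict and complete preferences and equally many agents and houses. To measure how decisively one assignment covers another, we use the \emph{covering margin}: the number of votes by which the best path of length two fails. We first show that this margin is within two votes of the value of a linear program (Theorem~\ref{thm:linear}).

The rounding argument behind this result also shows that no assignment in the support of a mixed popular assignment is covered by a margin of more than one (Theorem~\ref{thm:mixed}). Thus one can efficiently find an assignment that reaches every other assignment in two steps, provided that one agent, who may depend on the target, abstains. Rules based on ranks give no such guarantee. An assignment can be the unique optimum for all of them and still be covered by a margin of about $n/12$ (Proposition~\ref{prop:rank}). In particular, rank-maximal assignments need not be uncovered.

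Our main result is that recognizing uncovered assignments is coNP-hard, for the Bordes, Gillies, and McKelvey definitions alike (Theorem~\ref{thm:uc}). It is even hard to tell uncovered assignments from those that are covered by a constant fraction of the electorate. Hence, unless $\mathrm{P}=\mathrm{NP}$, the efficiently checkable characterization of the top cycle has no counterpart for the uncovered set, not even an approximate one. Finally, we prove that finding a Copeland winner is NP-hard, however ties are valued (Theorem~\ref{thm:copeland}).

These results settle the questions on recognizing uncovered assignments, finding Copeland winners, and rank-maximality. The questions on mixed popularity and on finding an uncovered assignment are answered only up to one vote; their exact versions remain open.

\subsection*{Related Work}

Kavitha, Mestre, and Nasre \cite{KMN} proved that mixed popular assignments exist and can be computed in polynomial time. McCutchen \cite{McC} showed that minimizing the margin of the worst defeat is NP-hard. Kavitha and Vaish \cite{KV} proved that finding a Copeland winner is NP-hard in the more general roommates model. Boehmer and Dierking \cite{BD} obtained hardness results for voting on matchings when each voter may care about many edges. Another response to majority cycles is to select a small set of matchings that is popular as a whole \cite{Con,KMS}.

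Recognizing uncovered alternatives is easy in explicitly given majority graphs and $\Pi_2^p$-complete in tournaments given by circuits \cite{HHTW}. Neither fact applies to assignment, where majority graphs are succinct but highly constrained. A positive covering margin corresponds to Duggan's deep covering \cite{Dug}. Dutta and Laslier \cite{DL} studied a weighted covering relation, which requires one alternative to do at least as well as another in every comparison, and showed that maximal lotteries avoid alternatives covered in this stronger sense. Our rounding lemma adapts the patching technique for budgeted matchings of Berger, Bonifaci, Grandoni, and Sch\"afer \cite{BBGS}. Bounding margins by prices on houses is a standard use of duality in the literature on popularity \cite{KMN}.

\section{Preliminaries}

Let $N$ be a set of $n$ agents and $H$ a set of $n$ houses. A \emph{profile} specifies a linear order $\succ_x$ over $H$ for each agent $x$. An \emph{assignment} is a bijection from $N$ to $H$, and $M$ is the set of all assignments. An assignment is \emph{Pareto-optimal} if every other assignment makes some agent worse off. Equivalently, it results from letting the agents pick their favorite remaining houses in some order \cite{AS}.

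Let $\vote_x(h,h')$ be $1$ if $h\succ_x h'$, $0$ if $h=h'$, and $-1$ otherwise. The \emph{majority margin} of $\mu$ over $\lambda$ is
\[
m(\mu,\lambda)=\sum_{x\in N}\vote_x(\mu(x),\lambda(x)).
\]
We write $\mu\succ\lambda$ if it is positive and $\mu\succsim\lambda$ if it is nonnegative. Margins extend bilinearly to lotteries over $M$. A lottery $p$ is \emph{mixed popular} if $m(p,\mu)\ge0$ for all $\mu\in M$. Such a lottery, with its support listed explicitly, can be computed in polynomial time \cite{KMN}.

Suppose that $\mu\succ\lambda$. Then $\mu$ \emph{Bordes covers} $\lambda$ if there is no $\eta$ with $\lambda\succ\eta\succsim\mu$, and $\mu$ \emph{Gillies covers} $\lambda$ if there is no $\eta$ with $\lambda\succsim\eta\succ\mu$. It \emph{McKelvey covers} $\lambda$, or simply \emph{covers} $\lambda$, if both hold. Each relation defines an \emph{uncovered set}, consisting of the assignments that are not covered in the respective sense. The McKelvey uncovered set contains the other two.

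For $\alpha\in[0,1]$, a \emph{Copeland$^\alpha$ winner} is an assignment that maximizes its number of majority wins plus $\alpha$ times its number of ties.

Both of our reductions start from the following consequence of the PCP theorem \cite{ALMSS,PY}. Here $\tau(G)$ denotes the size of a minimum vertex cover of $G$.

\begin{fact}\label{fact:vc}
There are constants $d$ and $\varepsilon>0$ such that, given a graph $G$ with $\nu$ vertices and maximum degree at most $d$, and an integer $0\le k\le\nu$, it is NP-hard to distinguish $\tau(G)\le k$ from $\tau(G)\ge k+\varepsilon\nu$.
\end{fact}

\section{The Structure of Covering Relations}

The \emph{covering margin} of $\mu$ over $\lambda$ is
\[
c(\mu,\lambda)=\min_{\eta\in M}\ \max\{m(\mu,\eta),\,m(\eta,\lambda)\}.
\]
If $c(\mu,\lambda)\ge1$, there is no path $\lambda\succsim\eta\succsim\mu$, so $\mu$ covers $\lambda$. If $c(\mu,\lambda)\le-1$, there is a path $\lambda\succ\eta\succ\mu$, so $\mu$ does not cover $\lambda$ in any sense. The three definitions can thus disagree only when the margin is zero.

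In general social choice, a lottery may serve as the middle of a path when no single alternative comes close to doing so. In assignment, lotteries can be rounded at the cost of one vote.

\begin{lemma}\label{lem:round}
Let $\lambda,\mu\in M$, let $j$ be an integer, and let $p$ be a lottery with $m(\lambda,p)\ge j$ and $m(p,\mu)>j$. Then there is an assignment $\eta$ such that $m(\lambda,\eta)$ and $m(\eta,\mu)$ are both at least $j$ once the votes of at most one agent are discarded. In particular, both are at least $j-1$.
\end{lemma}

\begin{proof}
Let $A(\eta)=m(\lambda,\eta)-j$ and $B(\eta)=m(\eta,\mu)-j$. These expressions make sense for arbitrary maps from $N$ to $H$, and they extend to affine functions on the polytope of doubly stochastic matrices. Intersect this polytope with the half-space $A\ge0$, and let $r$ be a vertex of the intersection that maximizes $B$. Then $B(r)>0$. Moreover, $r$ is an assignment, in which case we are done, or it lies in the interior of an edge of the original polytope. The endpoints $\eta_1,\eta_2$ of such an edge are assignments that differ on a single cycle \cite{BR}.

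We are also done if $A$ and $B$ are both nonnegative at an endpoint, so assume otherwise. As $A(r)\ge0$, we may assume $A(\eta_2)\ge0$. It follows in turn that $B(\eta_2)<0$, $B(\eta_1)>0$, $A(\eta_1)<0$, and $A(\eta_2)>0$. Hence there is $\beta>0$ such that $W=B+\beta A$ is constant on the edge. Its value there is $W(r)>0$.

Let $x_1,\dots,x_\ell$ be the agents on the cycle, with $\eta_2(x_i)=\eta_1(x_{i+1})$ and indices taken modulo $\ell$. Let $w_i$ be the change in $W$ when $x_i$ moves from $\eta_1(x_i)$ to $\eta_2(x_i)$. The $w_i$ sum to zero. By starting the numbering just after a smallest prefix sum, we may assume that all prefix sums are nonnegative. Let $\zeta_i\colon N\to H$ agree with $\eta_2$ on $x_1,\dots,x_i$ and with $\eta_1$ elsewhere. Then $W(\zeta_i)>0$ for $0\le i\le\ell$.

Take the smallest $i$ with $A(\zeta_i)\ge1$. Then $i\ge1$ and $A(\zeta_{i-1})\le0$, so $B(\zeta_{i-1})\ge1$ by integrality. Obtain $\eta$ from $\zeta_{i-1}$ by giving the house $\eta_1(x_1)$ to $x_i$. This is an assignment, since $x_1,\dots,x_i$ merely rotate their houses under $\eta_1$. It agrees with both $\zeta_{i-1}$ and $\zeta_i$ outside $x_i$. Without the votes of $x_i$, therefore, both $A(\eta)$ and $B(\eta)$ are nonnegative.
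\end{proof}

It follows that covering is, up to two votes, always explained by one linear inequality.

\begin{theorem}\label{thm:linear}
For all assignments $\mu$ and $\lambda$, we have $c^*(\mu,\lambda)\le c(\mu,\lambda)\le c^*(\mu,\lambda)+2$, where
\[
c^*(\mu,\lambda)=\max_{\theta\in[0,1]}\ \min_{\eta\in M}\ \bigl(\theta\, m(\mu,\eta)-(1-\theta)\,m(\lambda,\eta)\bigr).
\]
Moreover, $c^*(\mu,\lambda)$ can be computed in polynomial time.
\end{theorem}

\begin{proof}
By the minimax theorem, $c^*=c^*(\mu,\lambda)$ is the minimum of $\max\{m(\mu,p),m(p,\lambda)\}$ over all lotteries $p$. This is a linear program over the doubly stochastic matrices, and its value is at most $c(\mu,\lambda)$. For the upper bound, apply Lemma~\ref{lem:round} to an optimal $p$ with $j=-\lfloor c^*\rfloor-1$.
\end{proof}

Our constructions use the weight $\theta=2/3$. Given $\lambda$ and $\mu$, we write
\[
a(\eta)=m(\lambda,\eta),\qquad b(\eta)=m(\eta,\mu),\qquad S(\eta)=a(\eta)+2b(\eta).
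\]
Then $S(\eta)=\sum_x s_x(\eta(x))$, where $s_x(h)=\vote_x(\lambda(x),h)+2\vote_x(h,\mu(x))$ is the \emph{score} of $x$ at $h$. Call $x$ a \emph{gainer} if $\mu(x)\succ_x\lambda(x)$, a \emph{loser} if $\lambda(x)\succ_x\mu(x)$, and \emph{neutral} otherwise. The score depends on the position of $h$ relative to $\lambda(x)$ and $\mu(x)$ as follows.
\[
\begin{array}{l|ccccc}
 & \text{above both} & h=\lambda(x) & \text{strictly between} & h=\mu(x) & \text{below both}\\\hline
\text{gainer} & 1 & -2 & -3 & -1 & -1\\
\text{neutral} & 1 & 0 & & 0 & -1\\
\text{loser} & 1 & 2 & 3 & 1 & -1
\end{array}
\]
Given prices $q\colon H\to\mathbb{R}_{\ge0}$, the \emph{surplus} of $x$ is $\max_h\,(s_x(h)-q(h))$.

\begin{lemma}\label{lem:prices}
Let $\mu\succ\lambda$ and $t\ge0$. If all prices and surpluses add up to at most $-t$, then $\mu$ covers $\lambda$ and $c(\mu,\lambda)\ge t/3$.
\end{lemma}

\begin{proof}
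Every assignment $\eta$ uses each house once, so $S(\eta)\le-t$. Hence $\min\{a(\eta),b(\eta)\}\le-t/3$. Further, each of $\lambda\succ\eta\succsim\mu$ and $\lambda\succsim\eta\succ\mu$ would imply $S(\eta)\ge1$.
\end{proof}

\begin{example}\label{ex:path}
Suppose that the rankings of four agents begin as follows.
\[
w_0\colon g_1,g_0\qquad w_1\colon g_2,g_1\qquad w_2\colon g_3,g_2\qquad w_3\colon g_3,g_0
\]
Let $\lambda(w_i)=g_i$ and $\mu(w_i)=g_{i+1 \bmod 4}$. At zero prices, the three gainers have surplus $-1$ and the loser has surplus $2$. So $\mu$ covers $\lambda$, although $\lambda$ is Pareto-optimal. Within a larger profile, each copy of these agents contributes $-1$ to the sum in Lemma~\ref{lem:prices}. Copies can therefore pay for positive contributions in otherwise unrelated parts of the profile.
\end{example}

\section{Refinements of the Top Cycle}

We begin with the two tractable concepts that Brandt et al.\ proposed as sources of uncovered assignments. Mixed popularity comes within one vote of this goal.

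\begin{theorem}\label{thm:mixed}
Let $\lambda$ be in the support of a mixed popular lottery. For every assignment $\mu$, there is an assignment $\eta$ such that $\lambda\succsim\eta\succsim\mu$ holds once at most one agent abstains. In particular, $c(\mu,\lambda)\le1$ for all $\mu$, and an assignment $\lambda$ with this property can be found in polynomial time.
\end{theorem}

\begin{proof}
If $\lambda\succsim\mu$, take $\eta=\lambda$. So let $\mu\succ\lambda$, and let $p$ be mixed popular with $p(\lambda)>0$. The numbers $m(\eta,p)$ are nonpositive, and their average under $p$ is $m(p,p)=0$. Hence $m(\lambda,p)=0$. Since $m(p,\mu)\ge0>m(\lambda,\mu)$, we have $p(\lambda)<1$. Let $p'$ be $p$ conditioned on not drawing $\lambda$. Then $m(\lambda,p')=0$ and $m(p',\mu)>0$, so Lemma~\ref{lem:round} applies with $j=0$.
\end{proof}

\begin{example}
No bound of this kind holds in general social choice. For every positive integer $t$, McGarvey's construction \cite{McG} yields a profile over five alternatives with margin matrix
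\[
2t\cdot\begin{pmatrix}
0&1&1&-1&-1\\
-1&0&3&-1&-1\\
-1&-3&0&3&1\\
1&1&-3&0&1\\
1&1&-1&-1&0
\end{pmatrix}.
\]
All rows sum to zero, so the uniform lottery is unbeaten. Yet the first alternative covers the second with margin $2t$.
\end{example}

We turn to rules based on ranks. The \emph{rank vector} of an assignment lists, in increasing order, the positions at which the agents rank their houses. One assignment \emph{rank-dominates} another if its rank vector is nowhere larger and somewhere smaller. An assignment that rank-dominates all others is the unique rank-maximal assignment \cite{IKMMP}, the unique generous assignment, and the unique minimizer of the sum of ranks.

\begin{proposition}\label{prop:rank}
For every $K\ge7$, there is a profile with $4K+7$ agents in which some assignment rank-dominates all others and is covered with margin at least $(K-7)/3$.
\end{proposition}

\begin{proof}
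There are seven agents $y_1,\dots,y_7$ with top choices $z_1,\dots,z_7$, respectively. In addition, there are $K$ copies of the following four agents, each copy with its own houses $h_0,\dots,h_3$.
\[
\begin{array}{ll}
x_0\colon\ z_1,z_2,z_3,z_4,z_5,h_1,h_0\qquad & x_2\colon\ z_1,h_3,h_2\\
x_1\colon\ z_1,z_2,z_3,h_2,h_1 & x_3\colon\ h_3,z_1,\dots,z_6,h_0
\end{array}
\]
Every ranking continues with the remaining houses among $z_1,\dots,z_7$ and then arbitrarily. Let $\lambda(y_j)=z_j$ and $\lambda(x_i)=h_i$. The owners of $h_0,h_1,h_2,h_3$ rank them at positions $7,5,3,1$, and all other agents rank them lower. Each $z_j$ is ranked first by its owner and, unless $j=1$, by nobody else. Any other assignment moves at least two houses, so it is rank-dominated by $\lambda$.

Let $\mu(y_j)=z_j$ and $\mu(x_i)=h_{i+1\bmod4}$ in every copy. Then $\mu\succ\lambda$. Give price $2$ to each $z_j$ and price $0$ to all other houses. Each copy of $x_3$ has surplus $2$, and all other agents have surplus $-1$. Prices and surpluses add up to $14-7-K$, so the claim follows from Lemma~\ref{lem:prices}.
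\end{proof}

\subsection{Uncovered Sets}

By Theorem~\ref{thm:mixed}, it is easy to find an assignment that is covered at most narrowly. Our main result shows that recognizing such assignments is hard.

\begin{theorem}\label{thm:uc}
There is a constant $\delta>0$ such that, given a profile and a Pareto-optimal assignment $\lambda$, it is NP-hard to distinguish between the following cases:
\begin{enumerate}
\item[(i)] some assignment covers $\lambda$ with margin at least $\delta n$;
\item[(ii)] $\lambda$ belongs to the Bordes, Gillies, and McKelvey uncovered sets.
\end{enumerate}
In particular, deciding membership in any of these sets is coNP-hard. This holds even if $\lambda$ gives every agent one of her four favorite houses.
\end{theorem}

\begin{proof}[Proof sketch]
We reduce from vertex cover. Each vertex $v$ has a house $z_v$. Each edge has a group of five agents whose houses can be improved in two ways. Either way leaves a gainer who still prefers the house of one endpoint. For the certificate of Lemma~\ref{lem:prices}, the price of this house has to be raised, which costs one unit no matter how many edges rely on it. The total cost is thus the size of a vertex cover. Copies of Example~\ref{ex:path} supply a budget, and $\lambda$ is covered if the budget suffices.

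Conversely, suppose that every vertex cover clearly exceeds the budget. For an arbitrary $\mu\succ\lambda$, we construct a partial assignment at which both $S$ and $b$ are large. We then take houses away from agents one at a time, which trades $b$ for $a$, and finally hand out the unused houses to agents who rank them low. This produces both kinds of paths from $\lambda$ to $\mu$. The full proof is in Appendix~\ref{app:uc}.
\end{proof}

\begin{remark}
Given $\lambda$ and $\mu$, the pair $(a(\eta),b(\eta))$ can be encoded as the weight of $\eta$ under polynomially bounded edge weights. Testing whether $\mu$ covers $\lambda$ therefore reduces to bipartite exact matching. That problem has a randomized polynomial-time algorithm \cite{MVV}, and a recent preprint gives a deterministic one \cite{Du}. Granting the latter, the three membership problems are coNP-complete. None of our theorems depends on it.
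\end{remark}

\subsection{Copeland's Rule}

For Copeland's rule, even the search for a single winner is hard.

\begin{theorem}\label{thm:copeland}
For every $\alpha\in[0,1]$, finding a Copeland$^\alpha$ winner is NP-hard.
\end{theorem}

\begin{proof}[Proof sketch]
Add $F$ agents to a profile, each with a new favorite house that the original agents rank below all original houses. If the worst defeat of an assignment has margin $u$, a challenger can afford to displace about $u$ of the new agents. The assignment then loses to roughly $F^u$ challengers. For a sufficiently large polynomial $F$, a Copeland winner must therefore nearly minimize $u$. We apply this to a profile in which the minimum of $u$ is the vertex cover number of a given graph. The full proof is in Appendix~\ref{app:copeland}.
\end{proof}

\section{Conclusion and Future Work}

The tractability of the top cycle in house allocation does not extend to its main refinements: uncovered assignments are hard to recognize, and Copeland winners are hard to find. Optimizing ranks is no substitute, as it can lead to assignments that are covered by a linear margin. Mixed popularity, in contrast, has a guarantee beyond its defining one in expectation. Every assignment that it can produce is uncovered up to one vote.

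The most immediate question is whether this last vote can be removed, either for all assignments in the support of a mixed popular lottery or by a different algorithm. The complexity of the minimal covering set and the bipartisan set also remains open. Theorem~\ref{thm:uc} does not transfer to them, because an uncovered assignment need not belong to either set.

\appendix

\section{Proof of Theorem \ref{thm:uc}}\label{app:uc}

A \emph{partial assignment} gives distinct houses to some of the agents. We extend $a$, $b$, and $S$ to partial assignments by treating an unassigned agent as if she held a house below all others. Such an agent contributes $1$ to $a$, $-1$ to $b$, and $-1$ to $S$. We first show how to turn a good partial assignment into majority paths.

\begin{lemma}\label{lem:complete}
Suppose that $\lambda$ gives every agent one of her four favorite houses and gives at least seven agents their top choice. Let $\mu$ be an assignment with at least one loser. If some partial assignment $\eta$ has $b(\eta)\ge25$ and $S(\eta)\ge50$, then there are assignments $\eta'$ and $\eta''$ with $\lambda\succ\eta'\succsim\mu$ and $\lambda\succsim\eta''\succ\mu$.
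\end{lemma}

\begin{proof}
Fix a loser $y$ and six other agents $f_1,\dots,f_6$ who get their top choices under $\lambda$. We modify $\eta$ in four steps.

\medskip\noindent\textbf{Step 1.}
Unassign $f_1,\dots,f_4$. Give $y$, $f_5$, and $f_6$ their houses under $\lambda$, and unassign any other agents who held these houses. At most ten agents are affected, and each of them ends with score at least $-1$. Hence we now have $b\ge5$ and $S\ge10$.

\medskip\noindent\textbf{Step 2.}
While $a\le-2$, do the following. If some gainer $x$ satisfies $\mu(x)\succeq_x\eta(x)\succeq_x\lambda(x)$, unassign her. Otherwise, unassign an agent $x$ with $\eta(x)\succ_x\lambda(x)$, who exists because $a<0$. We call these moves of the first and second kind. They never affect $y$, $f_5$, or $f_6$. Every move raises $a$ by one or two, and moves of the first kind do not lower $S$. At the end, $a\ge-1$, and $a\le0$ if any move was made.

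\medskip\noindent\textbf{Step 3.}
Let $\eta_0$ be the current partial assignment. Obtain $\eta_1$ by unassigning $f_5$, and $\eta_2$ by also unassigning $f_6$. Each of these changes raises $a$ by exactly one and lowers $b$ by at most two. We claim that one of $\eta_0,\eta_1,\eta_2$ has $a\ge1$ and $b\ge0$, and that one has $a\ge0$ and $b\ge1$.

Suppose first that no move of the second kind was made. Then $b(\eta_0)\ge5$, either because no move was made at all, or because $a(\eta_0)\le0$ and $S(\eta_0)\ge10$. Thus $a(\eta_2)\ge1$ and $b(\eta_2)\ge1$.

Otherwise, no gainer $x$ holds a house weakly between $\lambda(x)$ and $\mu(x)$. So every agent contributes at least $0$ to $a+b$, and $y$ contributes $1$. Hence $a+b\ge1$ at each of $\eta_0,\eta_1,\eta_2$. Since $a(\eta_0)\in\{-1,0\}$, one of them has $a=0$ and one has $a=1$. This proves the claim.

\medskip\noindent\textbf{Step 4.}
It remains to complete each $\eta_i$ to an assignment. Go through the unassigned agents other than $f_1,\dots,f_4$. At each turn, at least five houses are free, so the agent can be given one outside her four favorites. Then distribute the last four houses to $f_1,\dots,f_4$ so that none of them gets her top choice. This is possible because their top choices are distinct. Every newly assigned agent is worse off than under $\lambda$. Thus $a$ is unchanged, and $b$ does not decrease.
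\end{proof}

Let $(G,k)$ be an instance from Fact~\ref{fact:vc}. By taking disjoint copies, we may assume $\varepsilon\nu\ge102$. Set $K=k+25+\lceil\varepsilon\nu/2\rceil$. The profile and the assignment $\lambda$ consist of the following gadgets. All rankings are completed arbitrarily.
\begin{itemize}
\item For each vertex $v$, a \emph{vertex gadget} with agents $y_v\colon z_v,z'_v$ and $y'_v\colon z'_v$. Here $\lambda(y_v)=z_v$ and $\lambda(y'_v)=z'_v$.
\item For each edge, with endpoints $u$ and $v$ in a fixed order, an \emph{edge gadget} with its own houses $h_0,\dots,h_4$ and agents
\[
\begin{array}{lll}
x_0\colon\ z_u,h_2,h_1,h_0\qquad & x_2\colon\ h_3,h_2\qquad & x_4\colon\ h_4,h_0\\
x_1\colon\ z_v,h_2,h_1 & x_3\colon\ h_4,h_3 &
\end{array}
\]
Here $\lambda(x_i)=h_i$.
\item $K$ \emph{budget gadgets}, each a copy of Example~\ref{ex:path} with $\lambda(w_i)=g_i$.
\item $25$ \emph{triples}, each with its own houses $t_1,t_2,t_3$ and three agents whose rankings begin with $t_1,t_2,t_3$. The assignment $\lambda$ gives these houses to these agents.
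\end{itemize}
We have $n=O(\nu)$. Every agent gets one of her four favorite houses, and more than seven get their top choice. Moreover, $\lambda$ is Pareto-optimal. It arises when the vertex gadgets pick first, the agents of each edge and budget gadget pick by decreasing index, and the agents of each triple pick in the order of their houses.

\begin{lemma}\label{lem:yes}
If $\tau(G)\le k$, then $\lambda$ is covered with margin at least $\varepsilon\nu/6$.
\end{lemma}

\begin{proof}
Let $C$ be a vertex cover of size at most $k$. We define $\mu$ and the prices gadget by gadget, and we compute the sum of prices and surpluses in each. Prices that are not mentioned are zero.

In a vertex gadget, $\mu$ agrees with $\lambda$. Let $q(z'_v)=1$, and let $q(z_v)$ be $2$ if $v\in C$ and $1$ otherwise. Both agents have surplus $-1$. The sum is $1$ if $v\in C$ and $0$ otherwise.

In an edge gadget, let $q(h_2)=1$, and let $\mu$ give $h_3,h_4,h_0$ to $x_2,x_3,x_4$. Their surpluses are $-1,-1,2$. If $u\in C$, let $\mu(x_0)=h_2$ and $\mu(x_1)=h_1$. Then $x_0$ has surplus $-1$ because $q(z_u)=2$, and $x_1$ has surplus $0$ because $z_v$ and $h_2$ cost at least $1$. If $u\notin C$, then $v\in C$, and we let $\mu(x_0)=h_1$ and $\mu(x_1)=h_2$. For the same reasons, $x_1$ now has surplus $-1$ and $x_0$ has surplus $0$. In both cases, the sum is $0$.

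In a budget gadget, $\mu$ is as in Example~\ref{ex:path}, and the sum is $-1$.

In a triple, $\mu$ agrees with $\lambda$, and $t_1,t_2,t_3$ have prices $2,1,0$. Their owners have surpluses $-1,-1,0$, so the sum is $1$.

Gainers outnumber losers, so $\mu\succ\lambda$. The total is $|C|-K+25\le-\varepsilon\nu/2$, and Lemma~\ref{lem:prices} applies.
\end{proof}

\begin{lemma}\label{lem:no}
For every assignment $\mu$, there is a partial assignment $\eta$ with $b(\eta)\ge25$ and $S(\eta)\ge\tau(G)+25-K$.
\end{lemma}

\begin{proof}
Outside the triples, we start by giving all losers and neutral agents their houses under $\lambda$ and leaving all gainers unassigned. Losers then have score $2$, neutral agents $0$, and gainers $-1$.

For accounting, we make the following transfers. If an agent of an edge gadget has top choice $z_v$ and receives it under $\mu$, then the vertex gadget of $v$ pays her two units. Each vertex gadget pays at most once, and only if $y_v$ is a loser. The \emph{value} of an agent or a gadget is its score, adjusted by these transfers. We now modify $\eta$ and bound the values.

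\medskip\noindent\textbf{Edge gadgets.}
Call an agent $x\in\{x_0,x_1\}$ \emph{flagged} if $\mu(x)=h_2$. At most one agent per gadget is flagged, and she is an unassigned gainer. We show that, leaving her unassigned, we can give the gadget value at least $0$ if it has a flagged agent and at least $1$ otherwise.

First consider $x_2,x_3,x_4$. If $x_2$ or $x_3$ is a gainer, she takes the house of the next agent, who is then not neutral. Agent $x_4$ cannot be a gainer. So either all three are neutral or one of them is a loser.

Suppose that $x_2$ is a loser. Then these three agents have total value at least $2$, because $x_3$ can only be a gainer if $x_4$ is a loser. Agent $x_0$ has value at least $-1$. Agent $x_1$ has value $-1$ if she is flagged and at least $0$ otherwise. The claim follows.

Suppose that $x_2$ is not a loser. If $x_2,x_3,x_4$ are all neutral, give $h_3$ to $x_2$ and $h_4$ to $x_3$, and unassign $x_4$. Their total value is then $1$. Otherwise, leave or make $x_2$ unassigned. As $x_3$ or $x_4$ is a loser, their total value is then at least $0$. In both cases, $h_2$ is now free.

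An agent $x\in\{x_0,x_1\}$ who is not flagged is of one of two types. She is \emph{rich} if she is a loser or gets her top choice under $\mu$; then her value is at least $1$. Otherwise she is \emph{poor}, which means that $h_2\succ_x\mu(x)\succeq_x\lambda(x)$. If there is a poor agent, move one to $h_2$, choosing $x_0$ if both are poor. Her value becomes $1$. The other agent is rich, flagged, or a poor $x_1$, who is neutral and has value $0$. If there is no poor agent, then one agent is rich and the other is rich or flagged. The claim follows in each case.

\medskip\noindent\textbf{Vertex gadgets.}
Let $C$ be the set of vertices $v$ such that $z_v$ is the top choice of a flagged agent. If $v\notin C$, we change nothing, and the gadget has value at least $0$. For $v\in C$, fix such a flagged agent $x$. Giving her $z_v$ raises her score by $2$, which we credit to the vertex gadget. There are three cases.
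\begin{itemize}
\item If $y_v$ is neutral, unassign her and give $z_v$ to $x$. No transfer is paid, so the value is at least $-1+2=1$.
\item If $y_v$ and $y'_v$ are losers, change nothing. The value is at least $4-2=2$.
\item If $y_v$ is a loser and $y'_v$ is neutral, then $y_v$ ranks $z'_v$ strictly between $\lambda(y_v)$ and $\mu(y_v)$. Unassign $y'_v$, give $z'_v$ to $y_v$, and give $z_v$ to $x$. The value is at least $-1+3+2-2=2$.
\end{itemize}
Every edge whose gadget has a flagged agent has an endpoint in $C$. Adding one endpoint of each other edge to $C$ yields a vertex cover. Hence the edge and vertex gadgets have total value at least $\tau(G)$.

\medskip\noindent\textbf{Budget gadgets.}
We change nothing. As above, a gadget that contains a gainer also contains a loser. So each has value at least $-3+2=-1$.

\medskip\noindent\textbf{Triples.}
In each triple, choose an agent who gets neither $t_1$ nor $t_2$ under $\mu$, and give her $t_2$. One of the other two does not get $t_1$ under $\mu$; give her $t_1$. The third agent receives $t_3$. The triple contributes at least $1$ to $b$. It contributes at least $-1$ to $a$, because no member can improve on $\lambda$ unless another is worse off. So its value is at least $1$.

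\medskip
Altogether, $S(\eta)\ge\tau(G)-K+25$. Finally, give each unassigned agent $x$ the house $\mu(x)$ if it is free. No loser is unassigned, so these houses lie outside the triples, and $S$ does not decrease.

Outside the triples, every assigned agent now weakly prefers $\eta$ to $\mu$. If $x$ is still unassigned, then $\mu(x)$ is held by another agent outside the triples. That agent does not hold her own house under $\mu$, so she strictly prefers $\eta$. Different agents $x$ yield different such agents. Hence the agents outside the triples contribute at least $0$ to $b$, and $b(\eta)\ge25$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uc}]
If $\tau(G)\le k$, then case (i) holds for a suitable constant $\delta$ by Lemma~\ref{lem:yes}, since $n=O(\nu)$. Suppose that $\tau(G)\ge k+\varepsilon\nu$, and let $\mu\succ\lambda$. As $\lambda$ is Pareto-optimal, there is a loser. Lemma~\ref{lem:no} provides a partial assignment with $b\ge25$ and $S\ge\varepsilon\nu/2-1\ge50$. By Lemma~\ref{lem:complete}, $\mu$ neither Bordes covers nor Gillies covers $\lambda$. So case (ii) holds.
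\end{proof}

\section{Proof of Theorem \ref{thm:copeland}}\label{app:copeland}

Let $(G,k)$ be an instance from Fact~\ref{fact:vc}, with $\varepsilon\nu>4$. We first build a \emph{core profile} whose agents come in pairs with a common top choice. For each vertex $v$, there are houses $f_v,z_v$ and two agents whose rankings begin with $f_v,z_v$. For each edge $e=\{v,w\}$, there are houses $f_e,g_e$ and two agents
\[
x_{e,v}\colon\ f_e,z_v,g_e\qquad\text{and}\qquad x_{e,w}\colon\ f_e,z_w,g_e.
\]
The core has $r\le(2+d)\nu$ agents. For an assignment $\mu$ of the core, let $u(\mu)=\max_\eta m(\eta,\mu)$. This number can be computed by a maximum-weight matching algorithm.

\begin{lemma}\label{lem:core}
The minimum of $u$ over all assignments of the core is $\tau(G)$.
\end{lemma}

\begin{proof}
Let $C$ be a vertex cover. Define $\mu$ by giving each pair its own two houses, in such a way that each $g_e$ goes to an agent $x_{e,v}$ with $v\in C$. Set $q(f_e)=1$ and $q(g_e)=0$. Let $(q(f_v),q(z_v))$ be $(2,1)$ if $v\in C$ and $(1,0)$ otherwise. Every house that an agent prefers to her own costs at least one unit more than her own. Hence
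\[
\vote_x(h,\mu(x))\le q(h)-q(\mu(x))
\]
for all $h$ whenever $q(\mu(x))\le1$. For the $|C|$ agents with $q(\mu(x))=2$, the inequality holds after adding $1$ to the right-hand side. Summing over all agents gives $u(\mu)\le|C|$.

Conversely, let $\mu$ be arbitrary. In each pair, choose a \emph{representative} who does not get her top choice. The set $C$ of all vertices $v$ such that some $x_{e,v}$ is a representative is a vertex cover. Call a pair \emph{bad} if neither member gets her top choice. Let $H'$ consist of the houses $z_v$ for $v\in C$ and the top choices of the bad pairs. Consider the bipartite graph that joins each agent to the houses she prefers to her own.

Some matching in this graph covers $H'$. Indeed, for $v\in C$, fix a representative $x_{e,v}$ and match $z_v$ to her, unless she holds $z_v$. In that case, match $z_v$ to the representative of the pair of $v$. Each representative is used at most once, because she is only matched to her second choice. Match the top choice of each bad pair to its other member.

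No holder of a house in $H'$ has her top choice, so a pair that contains two such holders is bad. We can therefore choose a set $N'$ of at least $|C|$ such holders from distinct pairs. Matching them to their top choices covers $N'$.

In a bipartite graph, if a set of vertices on one side and a set on the other can each be covered by a matching, then a single matching covers both \cite{MD}. Take a matching that covers $N'$ and $H'$, and let $I$ be its set of agents. Define $\eta$ by giving these agents their matched houses, letting all others keep their houses where possible, and completing arbitrarily. Of the $|I|$ matched houses, at least $|N'|$ were held by members of $I$. So $|I|$ agents improve, and at most $|I|-|N'|$ others are displaced. Thus $u(\mu)\ge|N'|\ge\tau(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:copeland}]
Fix an integer $D\ge\max\{1,6(2+d)/\varepsilon\}$ and let $F=(2r)^D$. Add $F$ \emph{fillers} to the core, each with her own new house as top choice. Core agents rank the new houses last. For an assignment $\mu$ of this profile, let
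\[
L(\mu)=|\{\eta: m(\eta,\mu)>0\}|+(1-\alpha)\,|\{\eta: m(\eta,\mu)=0\}|.
\]
The Copeland$^\alpha$ winners are the minimizers of $L$.

Winners are Pareto-optimal. Indeed, if $\mu'$ Pareto-dominates $\mu$, it does at least as well as $\mu$ against every $\eta$, and the comparisons with $\mu$ and $\mu'$ together make $L$ smaller by $1$. In any picking order, fillers pick their own houses and core agents pick core houses. So every winner gives the fillers their own houses.

Let $\mu$ be any assignment that gives the fillers their own houses, and let $u\le r$ be the value of $u(\cdot)$ at its restriction to the core. In the comparison of any $\eta$ with $\mu$, the core agents contribute at most $u$ to $m(\eta,\mu)$. This is because those who hold new houses only gain from moving to the core houses held by fillers. Hence $\eta\succsim\mu$ implies that $\eta$ displaces at most $u$ fillers, and so
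\[
L(\mu)\le\sum_{j=0}^{u}\binom Fj\,(r+j)!\le(2F)^u\,(2r)!.
\]
If $u\ge3$, we can combine a best challenger in the core with a cyclic exchange among any $u-1$ fillers. The result still defeats $\mu$, so
\[
L(\mu)\ge\binom F{u-1}\ge(F/r)^{u-1}.
\]

Now let $\mu$ be a winner and write $\tau=\tau(G)$. By Lemma~\ref{lem:core}, $u\ge\tau$, and some assignment has $L\le(2F)^\tau(2r)!$. If $u\ge3$, the two bounds give
\[
F^{\,u-1-\tau}\le r^r\,2^r\,(2r)^{2r}=(2r)^{3r},
\]
that is, $u\le\tau+1+3r/D$. In every case,
\[
\tau\le u\le\tau+2+\varepsilon\nu/2<\tau+\varepsilon\nu.
\]
Computing $u$ from a winner therefore distinguishes $\tau\le k$ from $\tau\ge k+\varepsilon\nu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A.~Abdulkadiro\u{g}lu and T.~S\"onmez. Random serial dictatorship and the core from random endowments in house allocation problems. \emph{Econometrica} 66(3), 1998.

\bibitem{AIKM} D.~J. Abraham, R.~W. Irving, T.~Kavitha, and K.~Mehlhorn. Popular matchings. \emph{SIAM Journal on Computing} 37(4), 2007.

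\bibitem{ALMSS} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{Journal of the ACM} 45(3), 1998.

\bibitem{BR} M.~L. Balinski and A.~Russakoff. On the assignment polytope. \emph{SIAM Review} 16(4), 1974.

\bibitem{BBGS} A.~Berger, V.~Bonifaci, F.~Grandoni, and G.~Sch\"afer. Budgeted matching and budgeted matroid intersection via the gasoline puzzle. \emph{Mathematical Programming} 128, 2011.

\bibitem{BD} N.~Boehmer and J.~Dierking. Single-winner voting on matchings. arXiv:2601.19653, 2026.

\bibitem{BCDLS} F.~Brandt, H.~Chen, C.~Dong, P.~Lederer, and A.~Schlenga. Majoritarian assignment rules. In \emph{Proc.\ AAMAS}, 2026. arXiv:2602.14816.

\bibitem{Con} F.~Connor, L.-R. Langevin, N.~Ndiaye, A.~Totschnig, R.~Vasishta, and A.~Vetta. The popular dimension of matchings. arXiv:2509.25150, 2025.

\bibitem{Du} Y.~Du. Bipartite exact matching in P. arXiv:2604.01571, 2026.

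\bibitem{Dug} J.~Duggan. Uncovered sets. \emph{Social Choice and Welfare} 41(3), 2013.

\bibitem{DL} B.~Dutta and J.-F. Laslier. Comparison functions and choice correspondences. \emph{Social Choice and Welfare} 16(4), 1999.

\bibitem{Gar} P.~G\"ardenfors. Match making: Assignments based on bilateral preferences. \emph{Behavioral Science} 20(3), 1975.

\bibitem{HHTW} E.~Hemaspaandra, L.~A. Hemaspaandra, T.~Tantau, and O.~Watanabe. On the complexity of kings. \emph{Theoretical Computer Science} 411, 2010.

\bibitem{IKMMP} R.~W. Irving, T.~Kavitha, K.~Mehlhorn, D.~Michail, and K.~Paluch. Rank-maximal matchings. \emph{ACM Transactions on Algorithms} 2(4), 2006.

\bibitem{KMS} T.~Kavitha, J.~Matuschke, and U.~Schmidt-Kraepelin. Condorcet dimension and Pareto optimality for matchings and beyond. arXiv:2602.16289, 2026.

\bibitem{KMN} T.~Kavitha, J.~Mestre, and M.~Nasre. Popular mixed matchings. \emph{Theoretical Computer Science} 412(24), 2011.

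\bibitem{KV} T.~Kavitha and R.~Vaish. Semi-popular matchings and Copeland winners. In \emph{Proc.\ AAMAS}, 2023.

\bibitem{McC} R.~M. McCutchen. The least-unpopularity-factor and least-unpopularity-margin criteria for matching problems with one-sided preferences. In \emph{Proc.\ LATIN}, 2008.

\bibitem{McG} D.~C. McGarvey. A theorem on the construction of voting paradoxes. \emph{Econometrica} 21(4), 1953.

\bibitem{MD} N.~S. Mendelsohn and A.~L. Dulmage. Some generalizations of the problem of distinct representatives. \emph{Canadian Journal of Mathematics} 10, 1958.

\bibitem{MVV} K.~Mulmuley, U.~V. Vazirani, and V.~V. Vazirani. Matching is as easy as matrix inversion. \emph{Combinatorica} 7(1), 1987.

\bibitem{PY} C.~H. Papadimitriou and M.~Yannakakis. Optimization, approximation, and complexity classes. \emph{Journal of Computer and System Sciences} 43(3), 1991.

\end{thebibliography}

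\end{document}
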